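\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FPdim}{\operatorname{\mathsf{FPdim}}}
\newcommand{\sttilt}{\operatorname{\tau\text{-}\mathsf{tiltp}}}
\newcommand{\tors}{\operatorname{\mathsf{tors}}}
\newcommand{\Fac}{\operatorname{\mathsf{Fac}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
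\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\title[FP dimension via extensions of bricks]{Frobenius--Perron dimension via extensions of bricks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short direct proofs of the three main theorems of Adachi and Kase on the Frobenius--Perron dimension of a finite-dimensional algebra. First, we obtain their lattice-theoretic bounds for $\tau$-tilting finite algebras from the definition of a torsion class. Secondly, a dimension count gives their upper bound two, and extends it to all tame algebras. Thirdly, we recover their formulas for Nakayama algebras and generalized preprojective algebras without $\tau$-tilting theory.
\end{abstract}
\maketitle

\section{Introduction}

Chen, Gao, Wicks, Zhang, Zhang and Zhu \cite{CGWZ19} attached a Frobenius--Perron dimension to endofunctors of linear categories. For a finite-dimensional algebra $A$, their construction yields the invariant
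\[
\FPdim(A):=\sup\{\rho(Q_{\cS})\mid \cS\text{ is a finite semibrick of $A$-modules}\},
\]
the supremum of the spectral radii of Ext-quivers of semibricks. On path algebras it takes the values $0$, $1$ and $\infty$ in finite, tame and wild type respectively \cite[Theorem 0.3]{CGWZ19}. Further computations can be found in \cite{W19,Miy26}.

Adachi and Kase \cite{AK25} proved three main theorems about this invariant. Their common method is to realize the wide subcategory generated by a semibrick as the module category of a smaller algebra, using $\tau$-tilting reduction \cite{J15,DIRRT23}, and then to study that algebra. In this paper, we prove all three theorems by working with the bricks themselves. Neither wide subcategories nor reduction will be needed.

The first theorem relates $\FPdim(A)$ to a combinatorial invariant of the lattice $\sttilt(A)$ of basic $\tau$-tilting pairs, whose definition is recalled in Section \ref{sec:lattice}.

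\begin{theorem}[{\cite[Theorem 1.3]{AK25}}]\label{thm:A}
Suppose that $A$ is $\tau$-tilting finite, and let $d_b$ be the largest value of $\dim\Ext^1_A(S,S)$ on bricks $S$. Then
\[
\max\{\FPdim(\sttilt(A)),d_b\}\le \FPdim(A)\le \FPdim(\sttilt(A))+d_b .
\]
\end{theorem}

The original proof combines reduction with Kase's reconstruction of the Gabriel quiver from $\sttilt(A)$ \cite{Ka17}. Ours uses only the identification of $\sttilt(A)$ with the lattice of torsion classes, together with two choices of a module of least dimension.

The second theorem concerns representation type. In \cite{AK25}, part (2) carries the additional hypothesis that $A$ is $\tau$-tilting finite.

\begin{theorem}[cf.\ {\cite[Theorem 1.4]{AK25}}]\label{thm:B}
The following hold.
\begin{itemize}
\item[(1)] Every representation-finite algebra $A$ satisfies $\FPdim(A)<2$.
\item[(2)] Every tame algebra $A$ satisfies $\FPdim(A)\le 2$.
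\end{itemize}
\end{theorem}

The original proof passes through a stable equivalence to the separated quiver, and then examines twenty-three families of quadratic forms. We replace these steps by a single dimension count.

The third theorem gives exact values.

\begin{theorem}[{\cite[Theorem 1.5]{AK25}}]\label{thm:C}
The following hold.
\begin{itemize}
\item[(1)] A connected Nakayama algebra has Frobenius--Perron dimension $0$ if it is linear, and $1$ if it is cyclic.
\item[(2)] Let $\Pi(C,D)$ be a generalized preprojective algebra of Dynkin type with Gabriel quiver $Q$. Then $\FPdim(\Pi(C,D))=\rho(Q)$, and this number is as follows.
\end{itemize}
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c||c|c}
\text{type}&D\text{ minimal}&D\text{ non-minimal}\\\hline
\mathsf A_n&2\cos\frac{\pi}{n+1}&1+2\cos\frac{\pi}{n+1}\\
\mathsf B_n&1+2\cos\frac{2\pi}{2n+1}&1+2\cos\frac{\pi}{n+1}\\
\mathsf C_n&2\cos\frac{\pi}{2n+1}&1+2\cos\frac{\pi}{n+1}\\
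\mathsf D_n&2\cos\frac{\pi}{2n-2}&1+2\cos\frac{\pi}{2n-2}\\
\mathsf E_6,\mathsf E_7,\mathsf E_8\ (h=12,18,30)&2\cos\frac{\pi}{h}&1+2\cos\frac{\pi}{h}\\
\mathsf F_4&\frac{1+\sqrt{13}}{2}&1+2\cos\frac{\pi}{5}\\
\mathsf G_2&\frac{1+\sqrt5}{2}&2
\end{array}
\]
\end{theorem}

For (1), one universal extension takes the place of an induction on Bongartz completions. For (2), the proof in \cite{AK25} relies on the classification of $\tau$-tilting pairs by the Weyl group \cite{Miz14,FG19} and on equivalences due to Murakami \cite{Mur22}. We instead apply one reflection functor at a time until all the bricks are simple. Sections \ref{sec:lattice}--\ref{sec:preproj} are independent of one another, and each one indicates the earlier ideas on which it draws.

\subsection*{Notation and convention}
We fix an algebraically closed field $\Bbbk$, over which all dimensions are taken. Algebras are non-zero, basic and finite-dimensional. Modules are finite-dimensional right modules. We omit the algebra from $\Hom$ and $\Ext^1$, and write $S(i)$ for the simple module at a vertex $i$. Inequalities between vectors or matrices are entrywise. In a poset, $x\lessdot y$ means that $x<y$ with no element strictly in between; we then call $y$ an \emph{upper cover} of $x$.

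\section{Preliminaries}

This section collects the standard facts on spectral radii and torsion classes that we use.

\subsection{Semibricks and spectral radii}
A \emph{brick} is a module $S$ with $\End(S)=\Bbbk$. A \emph{semibrick} is a set $\cS$ of bricks, taken up to isomorphism, with no non-zero maps between distinct members. Its \emph{Ext-quiver} $Q_{\cS}$ has vertex set $\cS$ and $\dim\Ext^1(S,S')$ arrows $S\to S'$. The simple modules form a semibrick whose Ext-quiver is the Gabriel quiver.

For a finite quiver $Q$, we write $M(Q)$ for the adjacency matrix and $\rho(Q)$ for the spectral radius of $M(Q)$. Acyclic quivers, including the empty one, have $\rho=0$. We use the following parts of Perron--Frobenius theory \cite[Chapter 8]{HJ13} for a square matrix $M\ge0$.
\begin{itemize}
\item There is a non-zero vector $v\ge0$ with $Mv=\rho(M)v$. Hence $\rho(M+dI)=\rho(M)+d$ for $d\ge0$.
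\item If $0\le M'\le M$, or if $M'$ is a principal submatrix of $M$, then $\rho(M')\le\rho(M)$.
\item If all entries of $v$ are positive and $Mv\le\lambda v$, then $\rho(M)\le\lambda$. If moreover $Mv=\lambda v$, then $\rho(M)=\lambda$.
\end{itemize}

\subsection{Torsion classes}
A \emph{torsion class} is a class of modules that contains $0$ and is closed under quotients and extensions. Torsion classes form a lattice $\tors A$ under inclusion. For a class $\cC$ of modules, let $\langle\cC\rangle$ be the smallest torsion class containing it, and put
\[
\cC^\perp:=\{X\mid\Hom(\cC,X)=0\},\qquad {}^\perp\cC:=\{X\mid\Hom(X,\cC)=0\}.
\]
The class $\cC^\perp$ is closed under submodules and extensions, and ${}^\perp\cC$ is a torsion class. It follows that $\langle\cC\rangle^\perp=\cC^\perp$. In particular, every non-zero module in $\langle\cC\rangle$ receives a non-zero map from a member of $\cC$.

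Given a torsion class $\cT$, each module $X$ has a largest submodule $tX$ in $\cT$, and $X/tX\in\cT^\perp$. Consequently, a torsion class strictly containing $\cT$ contains a non-zero module of $\cT^\perp$.

The algebra $A$ is \emph{$\tau$-tilting finite} when the poset $\sttilt(A)$ of basic $\tau$-tilting pairs is finite. The next statement is our only input from $\tau$-tilting theory.

\begin{proposition}[{\cite[Theorem 2.7, Lemma 2.25]{AIR14}, \cite[Theorem 3.8]{DIJ19}}]\label{prop:tors}
If $A$ is $\tau$-tilting finite, then $(M,P)\mapsto\Fac M$ is a poset isomorphism $\sttilt(A)\to\tors A$. Here $\Fac M$ consists of the quotients of finite direct sums of copies of $M$.
\end{proposition}

\section{Frobenius--Perron dimension and the lattice of torsion classes}\label{sec:lattice}

This section is devoted to Theorem \ref{thm:A}. We begin with the definition from \cite{AK25}. Let $x$ be an element of a finite lattice $L$, and let $Y$ be a non-empty set of upper covers of $x$. The quiver $Q(x,Y)$ has vertex set $Y$ and no loops. For $y\ne y'$, it has one arrow $y\to y'$ if $y\vee y'$ is not an upper cover of $y$, and none otherwise. One sets
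\[
\FPdim(L):=\max_{(x,Y)}\rho(Q(x,Y)).
\]

Let $A$ be $\tau$-tilting finite. By Proposition \ref{prop:tors}, we may work in the finite lattice $\tors A$. For each cover $\cT\lessdot\cU$, choose a module of least dimension in $\cU\setminus\cT$, and call it the \emph{label} of the cover. Labels are the minimal extending modules of Barnard, Carroll and Zhu \cite{BCZ19}; see also \cite{As20,DIRRT23}. The next two lemmas belong to that theory, and we prove them in full.

\begin{lemma}\label{lem:label}
Let $S$ be the label of $\cT\lessdot\cU$.
\begin{itemize}
\item[(1)] We have $\cU=\langle\cT,S\rangle$ and $S\in\cT^\perp$, and all proper quotients of $S$ lie in $\cT$.
\item[(2)] If $X\in\cT^\perp$, then every non-zero map $S\to X$ is injective and has cokernel in $\cT^\perp$. In particular, $S$ is a brick.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The first claim holds because $\cT\lessdot\cU$, and the last by minimality of $S$. Since $S/tS\notin\cT$, we get $tS=0$.

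(2) The image is a non-zero module in $\cT^\perp$, so it is not a proper quotient of $S$. Thus the map is injective. Taking $X=S$ shows that $S$ is a brick.

Regard $S$ as a submodule of $X$ and write $t(X/S)=E/S$. Then $E\in\cU$, and $E\notin\cT$ because $0\ne E\subseteq X$. The torsion class $\cU\cap{}^\perp S$ contains $\cT$ but not $S$, so it equals $\cT$. Hence there is a non-zero map $E\to S$. As $\Hom(E/S,S)=0$, its restriction to $S$ is non-zero, and therefore invertible. So $E/S\in\cT$ is isomorphic to a direct summand of $E\in\cT^\perp$, which forces $E/S=0$.
\end{proof}

\begin{lemma}\label{lem:semibrick}
The following hold.
\begin{itemize}
\item[(1)] If $S,S'$ label distinct upper covers $\cU,\cU'$ of $\cT$, then $\Hom(S,S')=0$.
\item[(2)] Every member of a semibrick $\cS$ is isomorphic to the label of an upper cover of $\cT:={}^\perp\cS$.
\end{itemize}
\end{lemma}

\begin{proof}
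(1) The cokernel of a non-zero map $S\to S'$ lies in $\cT$ by Lemma \ref{lem:label}(1), and its image lies in $\cU$. This would give $S'\in\cU$, so $\cU'\subseteq\cU$ and $\cU'=\cU$.

(2) Let $S\in\cS$. Since $S\notin\cT$ and $\tors A$ is finite, there is a cover $\cT\lessdot\cU$ with $\cU\subseteq\langle\cT,S\rangle$. Its label $X$ lies in $\langle\cT,S\rangle\cap\cT^\perp$, so there is a non-zero map $S\to X$. As $X\notin\cT$, there is also a non-zero map $X\to S'$ with $S'\in\cS\subseteq\cT^\perp$. The latter is injective by Lemma \ref{lem:label}(2). The composite $S\to X\to S'$ is therefore non-zero, hence invertible, and $X\cong S'\cong S$.
\end{proof}

We now read off extensions from the lattice. For simple modules, the following is Kase's reconstruction \cite{Ka17}, and in \cite{AK25} the general case is reduced to that one. Compare also the polygons of \cite[Section 4]{DIRRT23}. We argue directly.

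\begin{proposition}\label{prop:ext}
Let $S,S'$ label distinct upper covers $\cU,\cU'$ of $\cT$. Then
\[
\dim\Ext^1(S,S')=\begin{cases}0&\text{if }\cU\lessdot\cU\vee\cU',\\ 1&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
By the two lemmas, $\{S,S'\}$ is a semibrick, $\cU\vee\cU'=\langle\cU,S'\rangle$, and $S'\in\cT^\perp\cap S^\perp=\cU^\perp$.

Suppose that $\Ext^1(S,S')=0$. Let $\cV$ be a torsion class with $\cU\subsetneq\cV\subseteq\langle\cU,S'\rangle$, and choose a non-zero $X\in\cV\cap\cU^\perp$ of least dimension. There is a non-zero map $S'\to X$. By Lemma \ref{lem:label}(2), it is injective and $X/S'\in\cT^\perp$. The exact sequence
\[
0=\Hom(S,X)\to\Hom(S,X/S')\to\Ext^1(S,S')=0
\]
then shows that $X/S'\in\cV\cap\cU^\perp$. Minimality gives $X=S'$, so $\cV=\langle\cU,S'\rangle$. Thus $\cU\lessdot\cU\vee\cU'$.

Suppose instead that there is a non-split sequence $0\to S'\to E\to S\to0$. Since $\{S,S'\}$ is a semibrick, a non-zero map $S\to E$ or $E\to S'$ would split it. Hence $E\in\cT^\perp\cap S^\perp=\cU^\perp$ and $\langle\cU,E\rangle\subseteq{}^\perp S'$. It follows that $\cU\subsetneq\langle\cU,E\rangle\subsetneq\cU\vee\cU'$.

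It remains to exclude $\dim\Ext^1(S,S')\ge2$. Write $E_\xi$ for the middle term of a class $\xi$. A map $E_\xi\to E_\eta$ preserves $S'$, and it induces scalars $a$ on $S'$ and $b$ on $S$ with $a\xi=b\eta$. If $\xi,\eta$ are linearly independent, then $a=b=0$. The map then factors through a map $S\to S'$, so it vanishes. Thus distinct lines $\Bbbk\eta$ give distinct torsion classes ${}^\perp E_\eta$. As $\Bbbk$ is infinite and $\tors A$ is finite, there is at most one line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemmas \ref{lem:label} and \ref{lem:semibrick}, the non-empty semibricks $\cS$ are exactly the sets of labels of pairs $(\cT,Y)$, where $Y$ is a non-empty set of upper covers of $\cT$. In particular, there are finitely many bricks, and $d_b$ is finite. By Proposition \ref{prop:ext}, the matrices $M(Q_\cS)$ and $M(Q(\cT,Y))$ agree off the diagonal. Their diagonal entries lie in $[0,d_b]$ and are zero, respectively. Hence
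\[
\rho(Q(\cT,Y))\le\rho(Q_\cS)\le\rho(Q(\cT,Y))+d_b .
\]
Taking maxima gives $\FPdim(\sttilt(A))\le\FPdim(A)\le\FPdim(\sttilt(A))+d_b$. Finally, semibricks with one member give $d_b\le\FPdim(A)$.
\end{proof}

\section{Frobenius--Perron dimension in finite and tame type}

Here we prove Theorem \ref{thm:B}. The method is the classical dimension count of Tits, in the form used for tame algebras by de la Pe\~na \cite{dlP91}, applied to a space of extensions. Miyamoto \cite[Section 3]{Miy26} evaluates a Tits form on a Perron--Frobenius vector in a related way, for certain algebras of global dimension at most two.

An \emph{$r$-parameter family} of $d$-dimensional modules is a morphism $z\mapsto F_z$ from a variety of dimension at most $r$ to the variety of $A$-module structures on $\Bbbk^d$. Consider the following condition.
\begin{itemize}
\item[$(\ast)_{d,r}$] Up to isomorphism, the $d$-dimensional modules all occur in finitely many $r$-parameter families.
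\end{itemize}
A representation-finite algebra satisfies $(\ast)_{d,0}$ for all $d$. By the definition of tameness, the indecomposable modules of each dimension over a tame algebra occur in finitely many $1$-parameter families. A $d$-dimensional module is a sum of at most $d$ indecomposables, so a tame algebra satisfies $(\ast)_{d,d}$ for all $d$.

\begin{lemma}\label{lem:count}
Let $\cS=\{S_1,\dots,S_m\}$ be a semibrick and $M:=M(Q_\cS)$. Let $v\ge0$ be a non-zero integer vector with $Mv\ge v$, and put $d:=2\sum_iv_i\dim S_i$. If $(\ast)_{d,r}$ holds, then
\[
v^{\mathsf T}Mv<2v^{\mathsf T}v+r .
\]
\end{lemma}

\begin{proof}
Put $X:=\bigoplus_iS_i^{v_i}$ and $V:=\Ext^1(X,X)=\bigoplus_i\Ext^1(S_i,X)^{v_i}$. Then $\dim\End(X)=v^{\mathsf T}v$ and $\dim V=v^{\mathsf T}Mv$. Each $\xi\in V$ gives a sequence $0\to X\to E_\xi\to X\to0$. Choosing cocycle representatives linearly in $\xi$ makes $(E_\xi)_{\xi\in V}$ a family of $d$-dimensional modules.

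Let $V^\circ$ be the open set of those $\xi$ whose $v_i$ components in $\Ext^1(S_i,X)$ are linearly independent for every $i$. It is non-empty, because $\dim\Ext^1(S_i,X)=(Mv)_i\ge v_i$. For $\eta\in V^\circ$, the connecting maps $\Hom(S_i,X)\to\Ext^1(S_i,X)$ are injective, so every map $X\to E_\eta$ lands in the submodule $X$. An isomorphism $E_\xi\to E_\eta$ therefore induces automorphisms of both end terms. Hence isomorphic members of $(E_\xi)_{\xi\in V^\circ}$ come from one orbit of $\Aut(X)\times\Aut(X)$ on $V$. The diagonal scalars act trivially, so every orbit has dimension less than $2v^{\mathsf T}v$.

For each of the families $(F_z)_{z\in Z}$ in $(\ast)_{d,r}$, consider
\[
\Gamma:=\{(\xi,z)\in V^\circ\times Z\mid E_\xi\cong F_z\}.
\]
This set is constructible, being the projection of a closed subset of $V^\circ\times Z\times\mathrm{GL}_d(\Bbbk)$. Each fibre of $\Gamma\to Z$ lies in one orbit, so $\dim\Gamma<2v^{\mathsf T}v+r$. The projections of these finitely many sets $\Gamma$ cover $V^\circ$, which has dimension $v^{\mathsf T}Mv$.
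\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\cS$ be a finite semibrick and $M:=M(Q_\cS)$. Suppose that $2\le\lambda\le\rho(M)$ for a rational number $\lambda$. The polytope
\[
\textstyle\{v\mid v\ge0,\ \sum_iv_i=1,\ Mv\ge\lambda v\}
\]
contains an eigenvector for $\rho(M)$ and is defined over $\mathbb Q$, so it has a rational point. Scaling gives a non-zero integer vector $v\ge0$ with $Mv\ge\lambda v$. Let $d$ be as in Lemma \ref{lem:count}.

(1) If $A$ is representation-finite, the lemma with $r=0$ gives $\lambda v^{\mathsf T}v<2v^{\mathsf T}v$, which is impossible. So $\rho(Q_\cS)<2$ for each of the finitely many semibricks $\cS$.

(2) If $A$ is tame, apply the lemma to $kv$ with $r=kd$. We obtain $(\lambda-2)k^2v^{\mathsf T}v<kd$ for all integers $k\ge1$, which forces $\lambda=2$. Thus $\rho(Q_\cS)\le2$.
\end{proof}

\section{Frobenius--Perron dimension in the Nakayama case}

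We turn to Theorem \ref{thm:C}(1). The Gabriel quiver of a connected Nakayama algebra is a linearly oriented path or an oriented cycle (possibly a loop), and the algebra is called \emph{linear} or \emph{cyclic} accordingly. All its indecomposable modules are uniserial \cite[Theorem V.3.5]{ASS06}.

We shall bound the number of arrows leaving a vertex of $Q_\cS$. Miyamoto \cite[Section 3]{Miy26} obtains the same bound for semibricks in standard tubes from the Auslander--Reiten formula. We use the following observation, which is valid over any algebra.

\begin{lemma}\label{lem:univ}
Let $\cS$ be a finite semibrick and $S\in\cS$. Put $Y:=\bigoplus_{Z\in\cS}Z^{\dim\Ext^1(S,Z)}$, and let $0\to Y\to E\to S\to0$ be an extension whose components form a basis of $\Ext^1(S,Z)$ for each $Z\in\cS$. Then $E$ is indecomposable.
\end{lemma}

\begin{proof}
Put $W:=\bigoplus_{Z\in\cS}Z$. The connecting map $\Hom(Y,W)\to\Ext^1(S,W)$ is bijective, so $\Hom(E,W)\cong\Hom(S,W)=\Bbbk$. On the other hand, every non-zero submodule of $E$ either maps non-trivially to $S$ or lies in $Y$, so it admits a non-zero map to $W$. Hence $E$ is not a direct sum of two non-zero submodules.
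\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Over a Nakayama algebra, the module $E$ of Lemma \ref{lem:univ} is uniserial, so $Y$ is zero or indecomposable. Thus at most one arrow leaves each vertex of $Q_\cS$, and $\rho(Q_\cS)\le1$. In the cyclic case, the simple modules attain this bound.

In the linear case, let $S\to S'$ be an arrow of $Q_\cS$, so that $Y=S'$. The composition series of $E$ gives a path of positive length in the Gabriel quiver from the top of $S$ to the top of $S'$. The Gabriel quiver is acyclic, so $Q_\cS$ is acyclic too, and $\rho(Q_\cS)=0$.
\end{proof}

\section{Frobenius--Perron dimension in the preprojective case}\label{sec:preproj}

In this last section, we prove Theorem \ref{thm:C}(2).

\subsection{The algebras}
Let $C=(c_{ij})$ be a Cartan matrix of Dynkin type with symmetrizer $D=\operatorname{diag}(c_1,\dots,c_n)$. Write $i\sim j$ when $c_{ij}<0$. In that case $|c_{ij}|$ and $|c_{ji}|$ are coprime and $c_i|c_{ij}|=c_j|c_{ji}|$. Every symmetrizer is a positive integer multiple of the \emph{minimal} one, which is the identity matrix in types $\mathsf A,\mathsf D,\mathsf E$. In the other types, the graph of $\sim$ is the path $1\sim2\sim\dots\sim n$, and the minimal symmetrizer has diagonal
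\[
\mathsf B_n:(2,\dots,2,1),\quad \mathsf C_n:(1,\dots,1,2),\quad \mathsf F_4:(2,2,1,1),\quad \mathsf G_2:(3,1).
\]

Fix signs $\sgn(i,j)=-\sgn(j,i)\in\{\pm1\}$ for $i\sim j$. The algebra $\Pi=\Pi(C,D)$ of Gei\ss, Leclerc and Schr\"oer \cite{GLS17} is given by loops $\epsilon_i$ at the vertices $1,\dots,n$ and arrows $a_{ij}\colon i\to j$ for $i\sim j$, subject to $\epsilon_i^{c_i}=0$ and
\begin{gather}
\epsilon_i^{|c_{ji}|}a_{ij}=a_{ij}\epsilon_j^{|c_{ij}|}\qquad(i\sim j),\label{eq:comm}\\
\sum_{j\sim i}\sum_{f=0}^{|c_{ji}|-1}\sgn(i,j)\,\epsilon_i^{f}a_{ij}a_{ji}\epsilon_i^{|c_{ji}|-1-f}=0\qquad(1\le i\le n).\label{eq:mesh}
\end{gather}
It is finite-dimensional \cite[Theorem 1.7]{GLS17}. Its Gabriel quiver $Q$ consists of all the $a_{ij}$ and the loops $\epsilon_i$ with $c_i\ge2$.

Let $\alpha_1,\dots,\alpha_n$ be the standard basis of $\mathbb Z^n$, and define involutions $s_i$ by $s_i(\alpha_j):=\alpha_j-c_{ji}\alpha_i$. Since $C$ is of Dynkin type, the orbits of the $\alpha_j$ under the group generated by the $s_i$ form a finite root system $\Phi$.

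\subsection{Reflection functors}
Fix a vertex $i$, and put $\cF_i:=S(i)^\perp$ and $\cT_i:={}^\perp S(i)$. The functor below is the reflection functor of \cite[Section 9]{GLS17}, which generalizes that of Baumann and Kamnitzer \cite{BK12}. We include the construction.

\begin{lemma}\label{lem:refl}
There is a $\Bbbk$-linear equivalence $\Sigma\colon\cF_i\to\cT_i$ that changes neither modules nor maps at the vertices $j\ne i$, and satisfies
\[
\dv\Sigma X=s_i(\dv X),\qquad \Ext^1(\Sigma X,\Sigma Y)\cong\Ext^1(X,Y).
\]
\end{lemma}

\begin{proof}
Put $m_j:=|c_{ji}|$. For a module $X$, let $\widetilde X:=\bigoplus_{j\sim i}X_j^{m_j}$, with coordinates $x_{j,f}$ for $0\le f<m_j$. Let $\epsilon_i$ act on $X_j^{m_j}$ by
\[
(x_{j,0},\dots,x_{j,m_j-1})\mapsto(x_{j,m_j-1}\epsilon_j^{|c_{ij}|},x_{j,0},\dots,x_{j,m_j-2}).
\]
Then $\epsilon_i^{m_j}$ acts as $\epsilon_j^{|c_{ij}|}$. Since $m_j$ divides $c_i$, the power $\epsilon_i^{c_i}$ acts as $\epsilon_j^{c_j}=0$. So $\widetilde X$ is a module over $H_i:=\Bbbk[\epsilon_i]/(\epsilon_i^{c_i})$.

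Giving actions of the $a_{ij}$ and $a_{ji}$ that satisfy \eqref{eq:comm} is the same as giving two $H_i$-linear maps
\begin{align*}
\out&\colon X_i\to\widetilde X,& x&\mapsto(x\epsilon_i^{m_j-1-f}a_{ij})_{j,f},\\
\inn&\colon\widetilde X\to X_i,& (x_{j,f})&\mapsto\textstyle\sum_{j,f}\sgn(i,j)\,x_{j,f}a_{ji}\epsilon_i^f.
\end{align*}
The relation \eqref{eq:mesh} at $i$ says that $\inn\circ\out=0$. At any other vertex $j$, it involves these arrows only through $a_{ji}a_{ij}$, which is, up to sign, a block of $\varphi:=\out\circ\inn$. Moreover, $X\in\cF_i$ exactly when $\out$ is injective, and $X\in\cT_i$ exactly when $\inn$ is surjective.

For $X\in\cF_i$, replace $X_i$ by $\Cok(\out)$. Take the projection as the new map $\inn$, and the map induced by $\varphi$ as the new map $\out$. This keeps $\varphi$ unchanged and keeps $\inn\circ\out=0$, so it defines a module $\Sigma X\in\cT_i$. Its dimension at $i$ is $\dim\widetilde X-\dim X_i$, as required.

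Conversely, for $X\in\cT_i$, replace $X_i$ by $\Ker(\inn)$. Take the inclusion as the new map $\out$, and the map induced by $\varphi$ as the new map $\inn$. These two functors are mutually quasi-inverse. By the snake lemma, both preserve short exact sequences. As $\cF_i$ and $\cT_i$ are closed under extensions, $\Ext^1$ is preserved.
\end{proof}

\subsection{Ext-quivers and their spectral radii}
The next proposition is also a consequence of the description of wide subcategories in \cite[Section 6]{AK25}. Our induction tracks dimension vectors of quotient modules under reflection, an idea familiar from the polytopes of \cite{BK12,BKT14}.

\begin{proposition}\label{prop:sub}
For every finite semibrick $\cS$ of $\Pi$-modules, $Q_\cS$ is isomorphic to a full subquiver of $Q$.
\end{proposition}

\begin{proof}
Let $P(\cS)\subseteq\mathbb Z_{\ge0}^n$ be the additive monoid generated by the dimension vectors of quotients of members of $\cS$. We use induction on $|\Phi\cap P(\cS)|$.

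If all members of $\cS$ are simple, there is nothing to prove. Otherwise, choose a non-simple $X\in\cS$ and a simple quotient $S(i)$ of $X$. Then $\alpha_i\in P(\cS)$. No $Z\in\cS$ contains $S(i)$, since the composite $X\to S(i)\to Z$ would be neither zero nor invertible. Hence $\cS\subseteq\cF_i$, and by Lemma \ref{lem:refl}, $\Sigma\cS$ is a semibrick with the same Ext-quiver as $\cS$.

Let $Z\in\cS$. Any quotient of $\Sigma Z$ lies in $\cT_i$, so the quotient map has the form $\Sigma g\colon\Sigma Z\to\Sigma Y$ for some $g\colon Z\to Y$ in $\cF_i$. The map $g$ is surjective at every vertex other than $i$. Therefore
\[
s_i(\dv\Sigma Y)=\dv Y\in\dv(\im g)+\mathbb Z_{\ge0}\alpha_i\subseteq P(\cS).
\]
Thus $s_i$ maps $\Phi\cap P(\Sigma\cS)$ injectively into $\Phi\cap P(\cS)$. The image misses $\alpha_i$, because $s_i(\alpha_i)=-\alpha_i\notin P(\Sigma\cS)$. So the induction hypothesis applies to $\Sigma\cS$.
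\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Proposition \ref{prop:sub} gives $\FPdim(\Pi)\le\rho(Q)$, and the simple modules give equality. It remains to compute $\rho(Q)$.

The graphs $\mathsf A_n,\mathsf D_n,\mathsf E_6,\mathsf E_7,\mathsf E_8$ have spectral radius $2\cos(\pi/h)$, where $h=n+1$, $2n-2$, $12$, $18$, $30$ respectively \cite[Section 3.1]{BH12}. If $D$ is non-minimal, then $Q$ has one loop at every vertex, which adds $1$ to the spectral radius of the graph of $\sim$. If $D$ is minimal and the type is $\mathsf A$, $\mathsf D$ or $\mathsf E$, then $Q$ has no loops. This settles these entries of the table.

In the remaining cases, $D$ is minimal and $Q$ is a doubled path with some loops. The numbers $v_j:=\sin j\theta$ satisfy $v_0=0$ and $v_{j-1}+v_{j+1}=2v_j\cos\theta$.
\begin{itemize}
\item In type $\mathsf C_n$, the only loop is at $n$. For $\theta=\pi/(2n+1)$ we have $v_{n+1}=v_n$. So $(v_1,\dots,v_n)$ is a positive eigenvector of $M(Q)$ with eigenvalue $2\cos\theta$.
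\item In types $\mathsf B_n$ and $\mathsf G_2$, the loops are at $1,\dots,n-1$. For $\theta=2\pi/(2n+1)$ we have $v_{n+1}=-v_n$. So $(v_1,\dots,v_n)$ is a positive eigenvector with eigenvalue $1+2\cos\theta$. For $n=2$, this equals $(1+\sqrt5)/2$.
\item In type $\mathsf F_4$, the loops are at $1$ and $2$. The characteristic polynomial is $x(x-1)(x^2-x-3)$, so $\rho(Q)=(1+\sqrt{13})/2$.\qedhere
\end{itemize}
\end{proof}

\end{document}
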